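# A direct proof of two-channel global compactness for critical GJMS equations on hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that a Palais–Smale sequence for $P_mu+au=|u|^{q-2}u$ on $\mathbb H^n$ splits into a solution, Euclidean bubbles and escaping hyperbolic bubbles. We give a short, self-contained proof that needs no sign condition on $a$. It uses no earlier decomposition theorem, no half-space problem, no boundary chart and no Brézis–Lieb lemma. We also give a shorter proof of their existence and multiplicity theorem.

## 1. Introduction

Let $m\ge1$ and $n>2m$ be integers, and put
$$q=\frac{2n}{n-2m},\qquad q'=\frac q{q-1},\qquad \nu=\frac{n-2m}2,\qquad f(t)=|t|^{q-2}t .$$
We identify $\mathbb H^n$ with the unit ball $B$ carrying the metric $\Phi^2dx^2$, where $\Phi(x)=2/(1-|x|^2)$.

For $\Omega\in\{B,\mathbb R^n\}$, let $D(\Omega)$ be the completion of $C_c^\infty(\Omega)$ for the inner product $\langle v,w\rangle=\int v\,(-\Delta)^mw\,dx$, with norm $\|\cdot\|$. Thus $H:=D(B)=W^{m,2}_0(B)$ is a closed subspace of $D:=D(\mathbb R^n)$. Let $S$ be the best constant in $S\|v\|_q^2\le\|v\|^2$ on $D$.

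The GJMS operator $P_m$ is a polynomial in the hyperbolic Laplacian, so it commutes with isometries. Its conformal covariance reads
$$(-\Delta)^m(\Phi^\nu u)=\Phi^{n-\nu}P_mu. \tag{1}$$
Hence $\mathcal Cu=\Phi^\nu u$ maps the energy space $\mathcal D^{m,2}(\mathbb H^n)$ of $P_m$ isometrically onto $H$. It also preserves $L^q$ norms. Set
$$I(u)=\int_{\mathbb H^n}\Big(\tfrac12uP_mu+\tfrac12au^2-\tfrac1q|u|^q\Big)dV,\qquad J(U)=\tfrac12\|U\|^2-\tfrac1q\|U\|_q^q,$$
and let $I_\infty$ be $I$ with $a=0$. For $a\ge0$, the following is the principal result of Li and Wang [LW].

**Theorem A.** *Let $a\in L^{n/2m}(\mathbb H^n)$ be real valued, and suppose $I(u_k)\to d$ and $I'(u_k)\to0$. Along a subsequence there are a solution $u\in\mathcal D^{m,2}(\mathbb H^n)$ of $P_mu+au=f(u)$ and two finite, possibly empty, lists:*

- *nonzero solutions $U^i\in D$ of $(-\Delta)^mU=f(U)$ on $\mathbb R^n$, with centres $x^i_k\in B$, scales $\varepsilon_k^i\to0$ satisfying $(1-|x^i_k|)/\varepsilon^i_k\to\infty$, and cut-offs $\chi^i_k\in C_c^\infty(B)$ equal to $1$ near $x^i_k$;*
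- *nonzero solutions $V^j\in\mathcal D^{m,2}(\mathbb H^n)$ of $P_mV=f(V)$, with isometries $\eta^j_k$ satisfying $d_{\mathbb H}(\eta_k^j(0),0)\to\infty$;*

*such that*
$$u_k=u+\sum_i\mathcal C^{-1}\Big[\chi^i_k\,(\varepsilon^i_k)^{-\nu}\,U^i\Big(\frac{\cdot-x^i_k}{\varepsilon^i_k}\Big)\Big]+\sum_jV^j\circ(\eta^j_k)^{-1}+o(1)\quad\text{in }\mathcal D^{m,2}(\mathbb H^n).$$
*The parameters of two distinct members of the first list, or of the second list, satisfy respectively*
$$\rho_k:=\frac{\varepsilon_k}{\varepsilon'_k}+\frac{\varepsilon'_k}{\varepsilon_k}+\frac{|x_k-x'_k|^2}{\varepsilon_k\varepsilon'_k}\to\infty,\qquad d_{\mathbb H}\big(\eta_k(0),\eta_k'(0)\big)\to\infty. \tag{2}$$
*For both $\mathsf N=\|\cdot\|^2$ and $\mathsf N=\|\cdot\|_q^q$,*
$$\mathsf N(\mathcal Cu_k)\to\mathsf N(\mathcal Cu)+\sum_i\mathsf N(U^i)+\sum_j\mathsf N(\mathcal CV^j).$$
*Finally, $d=I(u)+\sum_iJ(U^i)+\sum_jI_\infty(V^j)$.*

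Li and Wang apply this to concentrated potentials. Fix $x_0\in B$ and nonnegative $\bar\alpha\in L^{n/2m}(B)$, $\alpha\in L^{n/2m}(\mathbb R^n)$ with $\alpha\ne0$. Put $\kappa=2^{2m/n}S$ and
$$A_\lambda(x)=\bar\alpha(x)+\lambda^{2m}\alpha(\lambda(x-x_0)),\qquad F_\lambda(v)=\|v\|^2+\int_BA_\lambda v^2 .$$
We consider $F_\lambda$ on $\mathcal N=\{v\in H:\|v\|_q=1\}$. A critical point $v$ gives the nonzero solution $\mathcal C^{-1}\big(F_\lambda(v)^{1/(q-2)}v\big)$ of $P_mu+au=f(u)$, where $a=\Phi^{-2m}A_\lambda$.

**Theorem B** ([LW]). *For every $\delta>0$ there is $\Lambda(\delta)$ such that the following hold for all $\lambda\ge\Lambda(\delta)$.*

1. *$F_\lambda$ has a critical point $v_\lambda\in\mathcal N$ with $S<F_\lambda(v_\lambda)<S+\delta$.*
2. *If $\|\alpha\|_{n/2m}<\kappa-S$, it has another critical point $\hat v_\lambda$, with $F_\lambda(v_\lambda)<F_\lambda(\hat v_\lambda)<\kappa$.*

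*In particular, one can choose $v_\lambda$ so that $F_\lambda(v_\lambda)\to S$ as $\lambda\to\infty$.*

### Previous proofs

Global compactness goes back to Struwe [S1]. For $m=1$, the two channels on $\mathbb H^n$ were found by Bhakta and Sandeep [BS]; see also [ST, WYY]. A related higher-order problem on a product manifold is treated in [HLT].

Li and Wang deduce Theorem A from Mazumdar's decomposition on bounded domains [M]. They then convert its half-space profiles into hyperbolic ones. The shortest route I know in the literature replaces [M] by the theorem of Palatucci and Pisante [PP]. That theorem rests on Gérard's profile decomposition [G], and its half-space profiles still have to be converted.

| Task | [LW] with [M] | [LW] with [PP] | This paper |
|---|---|---|---|
| Finding all bubbles | concentration function, small-energy compactness, iterated subtraction | decomposition of arbitrary bounded sequences into countably many profiles | Lemma 1 and one maximal choice |
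| Conformal boundary | flattening charts, half-space problem, Cayley normalization | limits of rescaled domains, half-space problem, Cayley normalization | the pointwise inequality (6) |
| Remainder and splitting | Brézis–Lieb lemma and its derivative version | iterated Brézis–Lieb lemma | testing $I'(u_k)$ on the remainder and on $u_k$ |

### What is new

Apart from allowing $a$ to change sign, the contribution lies in the proofs.

For Theorem A, inequality (6) shows that a hyperbolic isometry detects any concentration whose distance to $\partial B$ is at most comparable to its scale. So half-space profiles never arise. All profiles are taken as weak limits of the original sequence, so they solve their equations at once and their number is bounded in advance. Sections 2 and 3 contain the whole proof. Beyond (1), they use only textbook facts such as the theorems of Plancherel, Sobolev and Rellich.

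For Theorem B, a direct identity for weak solutions (Lemma 4) replaces the boundary regularity, radial symmetry and radial nonexistence theorems quoted in [LW]. Moreau's decomposition is not needed. A single centre of mass replaces the barycentre and concentration maps.

Several ideas are borrowed. Lemma 1 is the inequality of Gérard, Meyer and Oru [GMO], and we include its Fourier proof in the style of Chemin and Xu (see [BCD, §1.3]). Taking weak limits along sequences of unitary operators is the viewpoint of [G, TF]. Euclidean and hyperbolic frames appear for $H^1(\mathbb H^3)$ in [IPS]. Testing on the remainder is also used in [WYY]. The linking behind Theorem B comes from [BC, P], and the spherical centre of mass from Hersch [H].

## 2. Frames

We use the following standard fact.

**(W)** If $v_k\rightharpoonup v$ in $D$, then $f(v_k)\rightharpoonup f(v)$ in $L^{q'}$, and $\int Av_k^2\to\int Av^2$ for every $A\in L^{n/2m}$.

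Indeed, Rellich's theorem gives a.e. convergence along subsequences. A bounded, a.e. convergent sequence in $L^p$, $1<p<\infty$, converges weakly, and $q/2$ is conjugate to $n/2m$.

By a *solution on $\Omega$* we mean a $U\in D(\Omega)$ with $\langle U,\psi\rangle=\int f(U)\psi$ for all $\psi\in D(\Omega)$. Taking $\psi=U$ and using the Sobolev inequality, we see that every nonzero solution satisfies
$$\|U\|^2=\|U\|_q^q\ge\Sigma:=S^{n/2m}. \tag{3}$$

For $x\in\mathbb R^n$, $\varepsilon>0$ and an isometry $\eta$ of $\mathbb H^n$, define
$$T_{x,\varepsilon}v=\varepsilon^{-\nu}v\Big(\frac{\cdot-x}\varepsilon\Big),\qquad R_\eta v=\mathcal C\big((\mathcal C^{-1}v)\circ\eta^{-1}\big).$$
These operators are unitary on $D$ and on $H$ respectively. Both preserve the pairing $\int f(v)w$, and hence the $L^q$ norm.

Let $y=\eta(0)$. The distance formula $\cosh d_{\mathbb H}(z,y)=1+\frac12\Phi(z)\Phi(y)|z-y|^2$ and its special case $\Phi=1+\cosh d_{\mathbb H}(\cdot,0)$ give
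$$\frac{\Phi(\eta^{-1}z)}{\Phi(z)}=\omega_y(z):=1-|z|^2+\frac{|z-y|^2}{1-|y|^2}.$$
So $\eta^{-1}$ has Euclidean Jacobian $\omega_y^{-n}$, and $R_\eta v=\omega_y^{-\nu}\,v\circ\eta^{-1}$. Changing variables,
$$\|R_\eta^{-1}v\|_{L^1(B)}=\int_B|v|\,\omega_y^{\nu-n}\,dz. \tag{4}$$

**Definition.** A *frame* is a sequence $g=(g_k)$ of one of two kinds.

- *Euclidean:* $g_k=T_{x_k,\varepsilon_k}$ with $x_k\in B$ and $(1-|x_k|)/\varepsilon_k\to\infty$. We put $\Omega_g=\mathbb R^n$.
- *Hyperbolic:* $g_k=R_{\eta_k}$ for arbitrary isometries $\eta_k$. We put $\Omega_g=B$.

Two frames are *separated* if they are of different kinds, or if they are of the same kind and satisfy the corresponding condition in (2).

For either kind, $g_k$ is unitary on $D(\Omega_g)\supset H$. If $\psi\in C_c^\infty(\Omega_g)$, then $g_k\psi\in H$ for large $k$.

Fix an even real Schwartz function $\phi$ such that convolution with $\phi$ is a Fourier multiplier with values in $[0,1]$, equal to $1$ for $|\xi|\le1$. Put $\phi_\varepsilon=\varepsilon^{-n}\phi(\cdot/\varepsilon)$. Then
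$$\varepsilon^\nu(\phi_\varepsilon*v)(x)=\int\phi\;T_{x,\varepsilon}^{-1}v. \tag{5}$$

**Lemma 1.** *Let $v\in D(\Omega)$ and $M>0$. If $\varepsilon^\nu|\phi_\varepsilon*v|\le M$ on $\Omega$ for all $\varepsilon>0$, then $\|v\|_q^q\le C_{m,n}M^{q-2}\|v\|^2$.*

*Proof.* Given $s>0$, define $\varepsilon$ by $M\varepsilon^{-\nu}=s/2$. Where $|v|>s$ we have $|v-\phi_\varepsilon*v|>s/2$. By Chebyshev and Plancherel,
$$|\{|v|>s\}|\le\frac4{s^2}\int_{|\xi|>1/\varepsilon}|\hat v|^2d\xi=\frac4{s^2}\int_{2M|\xi|^\nu>s}|\hat v|^2d\xi.$$
Multiply by $qs^{q-1}$ and integrate in $s$. Since $\nu(q-2)=2m$,
$$\|v\|_q^q\le4q\int|\hat v(\xi)|^2\int_0^{2M|\xi|^\nu}s^{q-3}\,ds\,d\xi=\frac{4q}{q-2}(2M)^{q-2}\|v\|^2.\qquad\square$$

The next lemma is the reason that two channels suffice.

**Lemma 2.** *Let $(r_k)$ be bounded in $H$, with $\|r_k\|_q\not\to0$. Along a subsequence there is a frame $g$ such that $g_k^{-1}r_k$ has a nonzero weak limit.*

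*Proof.* By Lemma 1, along a subsequence there are $c>0$, $x_k\in B$ and $\varepsilon_k>0$ with
$$\varepsilon_k^\nu\,|(\phi_{\varepsilon_k}*r_k)(x_k)|\ge c.$$
If $(1-|x_k|)/\varepsilon_k\to\infty$, take $g_k=T_{x_k,\varepsilon_k}$. By (5), every weak limit point of $g_k^{-1}r_k$ is nonzero.

Otherwise, $1-|x_k|\le L\varepsilon_k$ for some $L$ along a subsequence. Drop the index $k$ for a moment and put $y=\max(1-\varepsilon,0)\,x$. We claim that
$$\omega_y(z)\le(2L+3)\Big(\varepsilon+\frac{|z-x|^2}\varepsilon\Big)\qquad(z\in B). \tag{6}$$
If $\varepsilon\ge1$, then $\omega_y=\omega_0=1$ and (6) is clear. If $\varepsilon<1$, then
$$1-|z|^2\le2L\varepsilon+2|z-x|,\qquad|z-y|^2\le2|z-x|^2+2\varepsilon^2,\qquad1-|y|^2\ge\varepsilon,$$
and (6) follows from $2|z-x|\le\varepsilon+|z-x|^2/\varepsilon$.

Since $|\phi(w)|\le C(1+|w|^2)^{\nu-n}$, inequality (6) gives $\varepsilon^\nu|\phi_\varepsilon(x-z)|\le C_L\,\omega_y(z)^{\nu-n}$. Choose isometries with $\eta_k(0)=y_k$ and take $g_k=R_{\eta_k}$. By (4),
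$$c\le C_L\|g_k^{-1}r_k\|_{L^1(B)}.$$
The embedding $H\subset L^1(B)$ is compact, so every weak limit point of $g_k^{-1}r_k$ is nonzero. $\square$

**Lemma 3.** *Let $g$ and $h$ be frames.*

(a) *If they are separated, then $\langle g_kU,h_kV\rangle\to0$ for all $U\in D(\Omega_g)$ and $V\in D(\Omega_h)$.*

(b) *If they are not separated, $r_k\in H$ and $h_k^{-1}r_k\rightharpoonup0$, then $g_k^{-1}r_k\rightharpoonup0$ along a subsequence.*

*Proof.* Primes denote the parameters of $h$.

(a) By density we may take $U$ and $V$ to be test functions. The inner product vanishes when the supports are disjoint. In any case it is at most $\|g_kU\|_1\|(-\Delta)^mh_kV\|_\infty$ in absolute value.

If both frames are hyperbolic, the supports are eventually disjoint.

If both are Euclidean, fix $k$ and assume by symmetry that $\varepsilon_k\le\varepsilon'_k$. When the supports meet, $|x_k-x_k'|\le C\varepsilon_k'$, so $\rho_k\le C\varepsilon_k'/\varepsilon_k$. The bound is then $C(\varepsilon_k/\varepsilon_k')^{n-\nu}\le C\rho_k^{\nu-n}\to0$.

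If $g$ is Euclidean and $h$ is hyperbolic, (1) and the invariance of $P_m$ give
$$|(-\Delta)^mh_kV|\le\|P_m\mathcal C^{-1}V\|_\infty\,\Phi^{n-\nu}.$$
For large $k$ we have $\Phi\le4/(1-|x_k|)$ on the support of $g_kU$. Hence $|\langle g_kU,h_kV\rangle|\le C\big(\varepsilon_k/(1-|x_k|)\big)^{n-\nu}\to0$.

(b) The frames are of the same kind, and $h_k^{-1}g_k$ equals $T_{(x_k-x_k')/\varepsilon_k',\,\varepsilon_k/\varepsilon_k'}$ or $R_{(\eta_k')^{-1}\eta_k}$. Along a subsequence the quantity in (2) is bounded. The underlying maps then lie in a compact set of similarities or of isometries, so we may assume they converge. For every $\psi\in C_c^\infty(\Omega_g)$, the sequence $h_k^{-1}g_k\psi$ now converges in $C_c^\infty$, hence in norm. Therefore
$$\langle g_k^{-1}r_k,\psi\rangle=\langle h_k^{-1}r_k,h_k^{-1}g_k\psi\rangle\to0.$$
This suffices, because $(r_k)$ is bounded. $\square$

## 3. Proof of Theorem A

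We transfer everything to the ball by $\mathcal C$, keeping the names $u_k$ and $I$. Thus $u_k\in H$ and
$$I(v)=\tfrac12\|v\|^2+\tfrac12\int_BAv^2-\tfrac1q\|v\|_q^q,\qquad A=\Phi^{2m}a\in L^{n/2m}(B).$$

**Step 1: the weak limit.** We have
$$\tfrac mn\|u_k\|_q^q=I(u_k)-\tfrac12I'(u_k)u_k\le C(1+\|u_k\|). \tag{7}$$
The bound on $I(u_k)$ and Hölder's inequality give $\|u_k\|^2\le C(1+\|u_k\|_q^q)$. So $(u_k)$ is bounded, and we may assume $u_k\rightharpoonup W^0$. By (W), $I'(W^0)=0$. Let $g^0$ be the hyperbolic frame $g^0_k=\mathrm{Id}$.

**Step 2: every profile is a solution.** Suppose that, along a subsequence, $g$ is a frame separated from $g^0$ and $g_k^{-1}u_k\rightharpoonup W$. Let $\psi\in C_c^\infty(\Omega_g)$. By Lemma 3(a), $g_k\psi\rightharpoonup0$ in $H$. So (W) gives
$$\Big|\int Au_k\,g_k\psi\Big|^2\le\int|A|u_k^2\int|A|(g_k\psi)^2\to0.$$
Using (W) again,
$$0=\lim I'(u_k)g_k\psi=\lim\Big(\langle g_k^{-1}u_k,\psi\rangle-\int f(g_k^{-1}u_k)\psi\Big)=\langle W,\psi\rangle-\int f(W)\psi.$$
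Thus $W$ is a solution on $\Omega_g$.

**Step 3: a maximal family.** A *family of length $N\ge0$* consists of a subsequence and frames $g^1,\dots,g^N$ along it, such that $g^0,\dots,g^N$ are pairwise separated and
$$(g^j_k)^{-1}u_k\rightharpoonup W^j\ne0\qquad(1\le j\le N).$$
Expanding the square and using Lemma 3(a),
$$\Big\|u_k-\sum_{j=0}^Ng^j_kW^j\Big\|^2=\|u_k\|^2-\sum_{j=0}^N\|W^j\|^2+o(1). \tag{8}$$
By Step 2 and (3), $N\Sigma\le\sup_k\|u_k\|^2$. We fix a family of the largest possible length.

If $g^j$ is hyperbolic, put $b_k^j=g_k^jW^j$. If $g^j$ is Euclidean, put
$$b^j_k=\chi_k^j\,g_k^jW^j,\qquad\chi_k^j=\chi\Big(\frac{\cdot-x_k^j}{1-|x_k^j|}\Big),$$
where $\chi\in C_c^\infty(B)$ is fixed and equals $1$ near $0$. In both cases $b_k^j\in H$.

The cut-offs cost nothing. Multiplication by $\chi(\cdot/\ell)$ is bounded on $D$, with norm independent of $\ell$ by scaling. As $\ell\to\infty$ it tends to the identity on test functions, hence strongly on $D$. Taking $\ell=(1-|x^j_k|)/\varepsilon^j_k$ gives $\|b_k^j-g_k^jW^j\|\to0$.

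**Step 4: the remainder vanishes.** The sequence $r_k=u_k-\sum_{j=0}^Nb_k^j$ is bounded in $H$. For every frame $g$ and every $\psi\in D(\Omega_g)$,
$$\langle g_k^{-1}r_k,\psi\rangle=\langle g_k^{-1}u_k,\psi\rangle-\sum_{j=0}^N\langle g_k^jW^j,g_k\psi\rangle+o(1). \tag{9}$$
With $g=g^j$, Lemma 3(a) gives
$$(g_k^j)^{-1}r_k\rightharpoonup0\qquad(0\le j\le N). \tag{10}$$

Suppose $\|r_k\|_q\not\to0$. Lemma 2 provides a subsequence and a frame $g$ with $g_k^{-1}r_k\rightharpoonup W\ne0$. By (10) and Lemma 3(b), $g$ is separated from every $g^j$. Then (9) gives $g_k^{-1}u_k\rightharpoonup W$. Adding $g$ produces a longer family, a contradiction.

So $\|r_k\|_q\to0$. Since $f(u_k)-Au_k$ is bounded in $L^{q'}$, (10) now gives
$$\|r_k\|^2=\langle u_k,r_k\rangle+o(1)=I'(u_k)r_k+\int\big(f(u_k)-Au_k\big)r_k+o(1)\to0.$$
This is the asserted decomposition. Here $u=\mathcal C^{-1}W^0$, the $U^i$ are the profiles of the Euclidean frames, and the $V^j$ are the functions $\mathcal C^{-1}W^j$ for the hyperbolic frames with $j\ge1$. Pairwise separation gives (2). Separation from $g^0$ gives $d_{\mathbb H}(\eta_k^j(0),0)\to\infty$.

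**Step 5: splitting.** By (8) and Step 4, $\|u_k\|^2\to\sum_{j=0}^N\|W^j\|^2$. Using $I'(u_k)u_k\to0$ and (W), and then $I'(W^0)W^0=0$ and (3),
$$\|u_k\|_q^q=\|u_k\|^2+\int Au_k^2+o(1)\ \longrightarrow\ \sum_{j=0}^N\|W^j\|^2+\int A(W^0)^2=\sum_{j=0}^N\|W^j\|_q^q.$$
Multiply by $m/n$. By (7) the left side tends to $d$. The terms on the right become $I(W^0)$ and $J(W^j)$, $j\ge1$. Since $I_\infty=J\circ\mathcal C$, this is the energy identity. Theorem A is proved. $\blacksquare$

## 4. The compactness window

The rest of the paper proves Theorem B. We quote three classical facts, all of which are also used in [LW].

Let $G:L^{q'}(\Omega)\to D(\Omega)$ be the Green operator, defined by $\langle Gw,\psi\rangle=\int w\psi$. The Sobolev inequality gives
$$\int w\,Gw=\|Gw\|^2\le S^{-1}\|w\|_{q'}^2. \tag{11}$$

**(F1)** If $w\ge0$, then $Gw\ge0$. On $\mathbb R^n$ the kernel is $c_{m,n}|x-y|^{2m-n}$ with $c_{m,n}>0$. On $B$ this is Boggio's theorem [GGS, §2.6].

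**(F2)** A nonzero $0\le U\in L^q(\mathbb R^n)$ with $U=G(U^{q-1})$ has the form $c\,(\sigma^2+|x-y|^2)^{-\nu}$ with $c,\sigma>0$ [CLO]. These functions attain $S$ [L].

**(F3)** Let $F$ be a $C^1$ function on a complete $C^2$ Hilbert manifold. Suppose that $F$ satisfies the Palais–Smale condition at each level in $[s,t]$ and has no critical value there. Then there is a homotopy $\Theta_\tau$, $0\le\tau\le1$, of $\{F\le t\}$ with $\Theta_0=\mathrm{id}$, $F\circ\Theta_\tau\le F$ and $F\circ\Theta_1\le s$ [S2, §II.3].

Fact (F3) applies to $\mathcal N$, which is a closed $C^2$ hypersurface of $H$ because $q>2$.

**Lemma 4.** *Every solution $V$ on $B$ satisfies $\int_Bf(V)(1-|x|^2)^{m-1}dx=0$. In particular, a nonzero solution on $B$ changes sign.*

*Proof.* We use a finite-difference form of Pohozaev's argument. For $0<\delta<\frac12$, put $V_\delta=T_{0,1-\delta}V\in H$ and $w=V_\delta-V$. We have
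$$\partial_tT_{0,t}V=-t^{-1}T_{0,t}(\nu V+x\cdot\nabla V)\quad\text{in }L^2,$$
so $\|w\|_2\le C\delta$. Since $\|V+w\|=\|V\|$ and $\|V+w\|_q=\|V\|_q$, the equation and Taylor's formula give
$$\|w\|^2=-2\langle V,w\rangle=\frac2q\int\big(|V+w|^q-|V|^q-qf(V)w\big)\le(q-1)\int\big(|V|^{q-2}+|V_\delta|^{q-2}\big)w^2.$$
Write $|V|^{q-2}$ as a bounded function plus one of small $L^{n/2m}$ norm. Dilation gives such a splitting of $|V_\delta|^{q-2}$, uniformly in $\delta$. By Hölder and Sobolev, the right side is then at most $C\|w\|_2^2+\frac12\|w\|^2$. Hence $\|w\|\le C\delta$.

Choose $\zeta\in C_c^\infty(B)$ equal to $1$ for $|x|\le1-\delta$, with $|\nabla^j\zeta|\le C\delta^{-j}$ for $0\le j\le m$. Put $\psi=\zeta\cdot(1-|x|^2)^{m-1}$. The $m$-th derivatives of $\psi$ are $O(\delta^{-1})$ on the shell $1-\delta<|x|<1$ and $O(1)$ elsewhere. So $\|\psi\|\le C\delta^{-1/2}$.

On $\{|x|\le1-\delta\}$, which contains the support of $V_\delta$, the function $\psi$ is a polynomial of degree less than $2m$. Thus $\langle V_\delta,\psi\rangle=0$, and
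$$\int f(V)\psi=\langle V,\psi\rangle=-\langle w,\psi\rangle=O(\delta^{1/2}).$$
Let $\delta\to0$ and use dominated convergence. $\square$

**Lemma 5.** *Let $U$ be a solution on $\Omega\in\{B,\mathbb R^n\}$ with $0<\|U\|_q^q<2\Sigma$. Then $\Omega=\mathbb R^n$, $U$ vanishes nowhere, and $\|U\|_q^q=\Sigma$.*

*Proof.* Write $U=U_+-U_-$. By (F1), $U=Gf(U)\le G(U_+^{q-1})$. Multiplying by $U_+^{q-1}$, integrating and using (11), we get
$$\|U_+\|_q^q\le S^{-1}\|U_+\|_q^{2q-2}.$$
So either $U_+=0$ or $\|U_+\|_q^q\ge\Sigma$. The same holds for $U_-$, so $U$ has one sign. Lemma 4 excludes $\Omega=B$. By (F2), $U$ vanishes nowhere and $S\|U\|_q^2=\|U\|^2=\|U\|_q^q$. $\square$

**Lemma 6.** *$F_\lambda$ satisfies the Palais–Smale condition on $\mathcal N$ at every level $c\in(S,\kappa)$.*

*Proof.* Let $(v_k)$ be a Palais–Smale sequence at level $c$. It is bounded, since $A_\lambda\ge0$. For $\psi\in H$, test it on the tangent vector $\psi-\big(\int f(v_k)\psi\big)v_k$. This gives
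$$\langle v_k,\psi\rangle+\int A_\lambda v_k\psi-c\int f(v_k)\psi=o(1)\|\psi\|.$$
So $u_k=c^{1/(q-2)}v_k$ is a Palais–Smale sequence for $I$ with $A=A_\lambda$, and $\|u_k\|_q^q=c^{n/2m}\in(\Sigma,2\Sigma)$.

Apply Theorem A. Each nonzero $W^j$ has $\|W^j\|_q^q\ge\Sigma$; for $W^0$ this uses $A_\lambda\ge0$. So exactly one $W^j$ is nonzero, and it has $\Sigma<\|W^j\|_q^q<2\Sigma$. Lemma 5 forces $j=0$. Thus there are no bubbles, and a subsequence converges strongly. $\square$

## 5. Proof of Theorem B

The map
$$\pi(y,\sigma)=\frac{(2y,\ |y|^2+\sigma^2-1)}{|y|^2+(1+\sigma)^2},\qquad\pi(\infty)=e:=(0,\dots,0,1),$$
is a homeomorphism from $(\mathbb R^n\times[0,\infty))\cup\{\infty\}$ onto the closed unit ball of $\mathbb R^{n+1}$. The points with $\sigma>0$ correspond to the open ball. For $p=\pi(y,\sigma)$ with $|p|<1$, write $T_p=T_{y,\sigma}$.

For $w\in D$ with $\|w\|_q=1$, define the continuous maps
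$$\beta(w)=\int_{\mathbb R^n}\pi(x,0)\,|w(x)|^q\,dx\in\mathbb R^{n+1},\qquad Q(w)=\|w\|^2+\int\alpha w^2.$$

**Lemma 7.** (a) *For fixed $w$, as $|p|\to1$ we have $\beta(T_pw)-p\to0$ and $Q(T_pw)\to\|w\|^2$.*

(b) *If $\|w_k\|_q=1$ and $Q(w_k)\to S$, then $|\beta(w_k)|\to1$.*

*Proof.* In both parts it suffices to argue along subsequences.

(a) Let $p_k=\pi(y_k,\sigma_k)\to p$ with $|p|=1$. If $p=\pi(y,0)$, then $y_k+\sigma_kx\to y$ for all $x$. If $p=e$, we may assume $(y_k,\sigma_k)/(|y_k|+\sigma_k)$ converges, and then $|y_k+\sigma_kx|\to\infty$ for all but at most one $x$. In both cases dominated convergence gives
$$\beta(T_{p_k}w)=\int\pi(y_k+\sigma_kx,0)\,|w(x)|^q\,dx\to p.$$
Also $\sigma_k+\sigma_k^{-1}+|y_k|^2/\sigma_k\to\infty$. The computation for two Euclidean frames in Lemma 3(a) applies to arbitrary centres and scales, so $T_{p_k}w\rightharpoonup0$. By (W), $\int\alpha(T_{p_k}w)^2\to0$.

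(b) We have $\|w_k\|^2\to S$ and $\int\alpha w_k^2\to0$. By Lemma 1 and (5), there are $p_k$ with $v_k:=T_{p_k}^{-1}w_k\rightharpoonup v\ne0$. By (11),
$$\|v_k-S\,Gf(v_k)\|^2\le\|v_k\|^2-2S+S\to0.$$
So $v=S\,Gf(v)$ by (W). Thus $U=S^{1/(q-2)}v$ is a solution on $\mathbb R^n$ with $\|U\|_q^q=\Sigma\|v\|_q^q\le\Sigma$. By Lemma 5, $v$ vanishes nowhere and $\|v\|_q=1$. Then $\|v\|^2\ge S=\lim\|v_k\|^2$, so $v_k\to v$ strongly.

If a subsequence of $p_k$ converged to some $p$ with $|p|<1$, we would get $\int\alpha(T_pv)^2=0$, which is impossible. So $|p_k|\to1$. Finally,
$$|\beta(w_k)-\beta(T_{p_k}v)|\le\big\||v_k|^q-|v|^q\big\|_1\to0,$$
and (a) finishes the proof. $\square$

**The test family.** By Lemma 7(b), we can fix $c$ with $S<c<\min(S+\delta,\kappa)$ such that $\beta\ne0$ on $\{Q\le c\}$. Put $t=c+\|\alpha\|_{n/2m}$. Under the hypothesis of part 2, we take $c$ so close to $S$ that also $t<\kappa$.

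Choose $\varphi\in C_c^\infty(\mathbb R^n)$ with $\|\varphi\|_q=1$ and $\|\varphi\|^2<c$. By Hölder, $Q(T_p\varphi)<t$ for all $p$. By Lemma 7(a), there is a ball $K=\{|p|\le r\}$, $0<r<1$, such that
$$Q(T_p\varphi)<c\quad\text{and}\quad|\beta(T_p\varphi)-p|<r\qquad(p\in\partial K). \tag{12}$$

Put $\Gamma(p)=T_{x_0,1/\lambda}T_p\varphi$ for $p\in K$, and $\beta_\lambda=\beta\circ T_{x_0,1/\lambda}^{-1}$ on $\mathcal N$. Scaling gives
$$F_\lambda(v)=Q\big(T_{x_0,1/\lambda}^{-1}v\big)+\int_B\bar\alpha v^2\ \ge\ Q\big(T_{x_0,1/\lambda}^{-1}v\big). \tag{13}$$
All the $\Gamma(p)$ are supported in a ball of radius $C/\lambda$ about $x_0$. By Hölder, $\int\bar\alpha\,\Gamma(p)^2\to0$ uniformly on $K$ as $\lambda\to\infty$. Hence there is $\Lambda(\delta)$ such that, for $\lambda\ge\Lambda(\delta)$,
$$\Gamma(K)\subset\mathcal N\cap\{F_\lambda\le t\},\qquad\Gamma(\partial K)\subset\{F_\lambda\le b\}\quad\text{for some }b\in(S,c).$$

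Fix such a $\lambda$. By (13), $\beta_\lambda\ne0$ on $\{F_\lambda\le c\}$. By (12), $\beta_\lambda\circ\Gamma|_{\partial K}$ is linearly homotopic in $\mathbb R^{n+1}\setminus\{0\}$ to the inclusion of $\partial K$. Therefore, for every homotopy $\Theta_\tau$ that starts at the identity and satisfies $F_\lambda\circ\Theta_\tau\le F_\lambda$,
$$\beta_\lambda\circ\Theta_1\circ\Gamma|_{\partial K}\ \text{ is not null-homotopic in }\mathbb R^{n+1}\setminus\{0\}. \tag{14}$$

**The first solution.** For $v\in\mathcal N$ we have $\beta_\lambda(v)=\int_B\pi(\lambda(x-x_0),0)|v|^q\,dx$. Since $B$ is bounded, $\beta_\lambda\cdot e\le\theta$ on $\mathcal N$ for some $\theta\in(0,1)$.

By Lemma 7(b) and (13), there is $s\in(S,b)$ with $|\beta_\lambda|>\theta$ on $\{F_\lambda\le s\}$. On this set $\beta_\lambda$ therefore avoids the ray $[0,\infty)e$. The complement of this ray is star-shaped about $-e$, hence contractible.

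If $[s,b]$ contained no critical value, Lemma 6 and (F3) would deform $\Gamma(\partial K)$ into $\{F_\lambda\le s\}$, contradicting (14). So there is a critical point $v_\lambda$ with
$$S<F_\lambda(v_\lambda)\le b<c<S+\delta.$$

**The second solution.** Now suppose $t<\kappa$. If $[c,t]$ contained no critical value, Lemma 6 and (F3) would deform $\Gamma(K)$ into $\{F_\lambda\le c\}$. Then $\beta_\lambda\circ\Theta_1\circ\Gamma$ would map all of $K$ into $\mathbb R^{n+1}\setminus\{0\}$, again contradicting (14). So there is a critical point $\hat v_\lambda$ with
$$F_\lambda(v_\lambda)<c\le F_\lambda(\hat v_\lambda)\le t<\kappa.$$

Finally, choose $\Lambda_j\uparrow\infty$ with $\Lambda_j\ge\Lambda(1/j)$, and use $\delta=1/j$ for $\Lambda_j\le\lambda<\Lambda_{j+1}$. Then $F_\lambda(v_\lambda)\to S$. $\blacksquare$
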